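# A Local Limit Theorem for Critical Long-Range Percolation Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider critical long-range percolation on $\mathbf Z^d$, with bond probabilities decaying like $\|x-y\|^{-d-\alpha}$, and determine the probability $p(n)$ that the cluster of the origin has exactly $n$ sites. It is asymptotic to a multiple of $n^{-3/2}$ when $d>3\alpha$, and to a multiple of $n^{-3/2}(\log n)^{1/4}$ when $d=3\alpha<6$. It has order $n^{-2d/(d+\alpha)}$ when $d/3<\alpha<1$. This gives the pointwise cluster size exponent for every $\alpha<1$ in every dimension, and hence for the whole range of continuous transitions on $\mathbf Z$. We also prove that $p(n+1)/p(n)=1+O(1/n)$. In the first two cases, we show that the cluster conditioned on its exact size converges to the integrated superprocess excursion of mass one. These results follow from a general theorem that converts tail estimates into pointwise estimates on any countable group.

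## 1 Introduction

Let $\|\cdot\|$ be a norm on $\mathbf R^d$, and fix $\alpha>0$. In *long-range percolation* on $\mathbf Z^d$, each pair of distinct sites $x,y$ is joined by an open bond with probability $1-\exp(-\beta\|x-y\|^{-d-\alpha})$, independently of all other pairs. Unless $d=1$ and $\alpha>1$, infinite clusters appear at a critical value $\beta_c\in(0,\infty)$; see Newman and Schulman (1986). The transition is continuous when $\alpha<d$ (Berger, 2002) and discontinuous when $d=\alpha=1$ (Aizenman and Newman, 1986). We always take $\beta=\beta_c$. Write $K$ for the cluster of the origin, and let

$$p(n)=\Pr\{|K|=n\},\qquad Q(n)=\Pr\{|K|\ge n\}.$$

The critical exponent $\delta$ is traditionally defined by the conjectured relation

$$p(n)\approx n^{-1-1/\delta} \tag{1}$$

(Grimmett, 1999). Most rigorous work concerns the weaker, summed relation $Q(n)\approx n^{-1/\delta}$. There is no routine way back to (1), since $p(n)$ is not known to be monotone. A tail estimate leaves open the possibility that large clusters strongly prefer some sizes to others. Hara and Slade (2000b) used the lace expansion to prove (1), with $\delta=2$, for the nearest-neighbour model in sufficiently high dimensions. For spread-out models in all dimensions above six they obtained the corresponding statement for generating functions (Hara and Slade, 2000a).

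For long-range percolation, Hutchcroft (2025a,b,c) determined the tail in three regimes. Here $a$ denotes a positive constant depending on the model, and $\asymp$ denotes equality up to bounded factors.

- *Above the critical dimension*: if $d>3\alpha$, then $Q(n)\sim a\,n^{-1/2}$.
- *At the critical dimension*: if $d=3\alpha<6$, then $Q(n)\sim a\,n^{-1/2}(\log n)^{1/4}$.
- *Below the critical dimension*: if $d/3<\alpha<1$, then $Q(n)\asymp n^{-(d-\alpha)/(d+\alpha)}$.

We know of no matching estimate for $p(n)$ in the literature. The main goal of this paper is to supply one in all three regimes.

**Theorem 1.1** *Consider critical long-range percolation on $\mathbf Z^d$.*

*(i) If $d>3\alpha$, then $p(n)\sim \frac a2\, n^{-3/2}$.*

*(ii) If $d=3\alpha<6$, then $p(n)\sim \frac a2\, n^{-3/2}(\log n)^{1/4}$.*

*(iii) If $d/3<\alpha<1$, then $p(n)\asymp n^{-2d/(d+\alpha)}$.*

*In every case $p(n+1)/p(n)=1+O(1/n)$. In cases (i) and (ii),*

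$$\frac{p(n+1)}{p(n)}=1-\frac{3}{2n}+o\Big(\frac1n\Big).$$

The method also gives the shape of a cluster of prescribed size. In cases (i) and (ii), Hutchcroft (2025a,c) proved that there are scale factors $\sigma_n$ with the following property. Conditioned on $|K|\ge n$, the random measure

$$\mu_n=\frac1n\sum_{x\in K}\delta_{x/\sigma_n}$$

converges in law to $\mathbf N(\,\cdot\mid\mu(\mathbf R^d)\ge1)$. Here $\mathbf N$ is the canonical measure of an integrated superprocess, which is $\alpha$-stable if $\alpha<2$ and Brownian otherwise. By the scaling property of $\mathbf N$, the total mass has no atoms, and $\mathbf N(\,\cdot\mid 1\le\mu(\mathbf R^d)\le1+\epsilon)$ has a weak limit $\mathbf N_1$ as $\epsilon\to0$. This is the law of the excursion of mass one. The next theorem is the long-range counterpart of the limit that Hara and Slade (2000a,b) conjectured for finite-range models.

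**Theorem 1.2** *If $d>3\alpha$ or $d=3\alpha<6$, then the law of $\mu_n$ conditioned on $|K|=n$ converges to $\mathbf N_1$.*

Both theorems rest on the fact that a large cluster has many branches that can be attached or detached independently. The technique of deducing a ratio limit from an abundance of interchangeable patterns is due to Kesten (1963) for self-avoiding walks and to Madras (1999) for lattice clusters, including finite-range percolation; see also van der Hofstad and Kager (2008). The patterns in those papers have bounded size, so switching them at random changes the size of the cluster by only about $\sqrt n$. Relation (1) requires a comparison of sizes that differ by a multiple of $n$. We therefore prove a pattern theorem for branches at every scale between $1$ and $n$. We then use the branches as independent Bernoulli summands, a device familiar in local limit theory (McDonald, 1979).

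Section 2 states the general results in terms of three axioms, none of which mentions the geometry of $\mathbf Z^d$. Section 3 checks the axioms for the Euclidean and hierarchical models and deduces Theorems 1.1 and 1.2. Section 4 proves the general results, and Section 5 describes what remains open.

## 2 Definitions and Results

Let $\Gamma$ be a countably infinite group with identity $o$, and let $J:\Gamma\times\Gamma\to[0,\infty)$ vanish on the diagonal. Each bond $\{x,y\}$ is open with probability $1-e^{-J(x,y)}$, independently of the others. We write $K_x$ for the set of sites in the cluster of $x$, and $K=K_o$. We define $p$ and $Q$ as before, allowing real arguments in $Q$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $J$, but never on $n$ or on the other size parameters.

**2.1 The axioms:**

> (*LR1*): $J(x,y)=J(y,x)=J(zx,zy)$ for all $x,y,z$, and $\sum_xJ(o,x)<\infty$.

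> (*LR2*): $Q$ is positive, and there is a $\theta\in(0,1)$ such that
> $$c\,(y/x)^{\theta}\le Q(x)/Q(y)\le C\,(y/x)^{1-\theta}\qquad\text{whenever }1\le x\le y.$$

> (*LR3*): For every $n\ge1$,
> $$\sum_x\min\{J(o,x),n^{-2}\}\ge \frac{c}{nQ(n)}.$$

The second axiom says that the tail behaves roughly like a power. The third says that there are enough weak bonds. We assume all three in this section and in Section 4.

By (*LR2*), all clusters are almost surely finite. Let $\chi(x)=E\min\{|K|,x\}=\int_0^xQ(v)\,dv$. Integrating (*LR2*) gives

$$xQ(x)\le\chi(x)\le CxQ(x),\qquad \chi(y)/\chi(x)\ge c\,(y/x)^\theta\qquad(1\le x\le y). \tag{2}$$

**2.2 The core and its branches:**

Fix $n$. By (*LR3*) and (2), we can choose a multiple $j$ of the kernel $\min\{J,n^{-2}\}$ such that, with $\rho=\sum_xj(o,x)$,

$$j\le\min\{J,n^{-2}\},\qquad \frac{c}{nQ(n)}\le\rho\le\frac1{4\chi(n)}. \tag{3}$$

Declare each bond *red* with probability $1-e^{-(J-j)}$ and, independently, *blue* with probability $1-e^{-j}$. Calling a bond open when it has at least one colour reproduces our model.

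Let $A_x$ be the red cluster of $x$. We call $A=A_o$ the *core*. A *branch* is an open cluster of the configuration obtained by deleting the sites of $A$. The *rate* of a branch $D$ is

$$w_D=\sum_{x\in A}\sum_{y\in D}j(x,y)\le\frac{|A|\,|D|}{n^2}.$$

Let $\xi_D$ be the indicator of the event that a blue bond joins $A$ to $D$. No red bond leaves $A$, so $K$ is the union of $A$ and the branches with $\xi_D=1$. In particular,

$$|K|=|A|+\sum_D|D|\,\xi_D. \tag{4}$$

Let $\mathcal F$ be the $\sigma$-field generated by all the red bonds and by the blue bonds with no endpoint in $A$. The core and the branches are $\mathcal F$-measurable. Given $\mathcal F$, the $\xi_D$ are independent, with means $\pi_D=1-e^{-w_D}\le w_D$.

**2.3 The Pattern Theorem:**

Let $M[m,\ell)$ be the sum of $w_D$ over all branches with $m\le|D|<\ell$. The first theorem says that a large core is very unlikely to be short of branches in a given wide range of sizes.

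**Theorem 2.1** *There is a constant $\lambda>1$ such that the following hold for every $n$.*

*(a) If $m\ge1$ and $\lambda m\le\ell\le u\le n$, then*

$$\Pr\Big\{|A|\ge u,\ M[m,\ell)<c\,\frac{|A|\,Q(m)}{n\,Q(n)}\Big\}\le C\,Q(u)\,e^{-c(\ell/m)^\theta}.$$

*(b) We have*

$$\Pr\Big\{|A|\ge2,\ M[1,2)<c\,\frac{|A|}{n\,Q(n)}\Big\}\le Ce^{-cn}.$$

**2.4 The Local Limit Theorem:**

To treat the shape of the cluster along with its size, we introduce weights. Given $b\ge0$ and a function $f:\Gamma\to[0,b]$, which may depend on $n$, let

$$W(S)=\exp\Big(-\frac1n\sum_{x\in S}f(x)\Big),\qquad p_W(r)=E\big[W(K);\,|K|=r\big].$$

Taking $f=0$ gives $p_W=p$. Let $\Delta$ be the difference operator, $\Delta h(r)=h(r+1)-h(r)$.

**Theorem 2.2** *For each $k\ge0$ and $b\ge 0$ there is a constant $C_{k,b}$ such that, for all $n$ and all $f:\Gamma\to[0,b]$,*

$$|\Delta^kp_W(r)|\le C_{k,b}\,\frac{Q(n)}{n^{k+1}}\qquad(n\le r\le2n).$$

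**Theorem 2.3** *We have $p(n)\asymp Q(n)/n$ and $p(n+1)/p(n)=1+O(1/n)$.*

The three theorems are proved in Section 4. We note two consequences here.

**Corollary 2.4** *If $Q$ is regularly varying with index $-1/\delta$, then for each $k\ge0$,*

$$(-1)^k\Delta^kp(n)\sim\frac1\delta\Big(\frac1\delta+1\Big)\cdots\Big(\frac1\delta+k\Big)\frac{Q(n)}{n^{k+1}}.$$

**Proof**: Note that $p=-\Delta Q$. Suppose that $\Delta^kQ(n)\sim a_kQ(n)n^{-k}$, as is true for $k=0$ with $a_0=1$. Let $0<\epsilon<1$ and $h=\lfloor\epsilon n\rfloor$. Theorem 2.2 bounds $\Delta^{k+2}Q$, so

$$\Delta^kQ(n+h)-\Delta^kQ(n)=h\,\Delta^{k+1}Q(n)+O\big(h^2Q(n)n^{-k-2}\big).$$

Therefore, as $n\to\infty$,

$$\frac{n^{k+1}\Delta^{k+1}Q(n)}{Q(n)}=a_k\frac{(1+\epsilon)^{-k-1/\delta}-1}{\epsilon}+O(\epsilon)+o(1).$$

Letting $\epsilon\to0$ completes the induction, with $a_{k+1}=-(k+1/\delta)a_k$. □

**Corollary 2.5** *For all $n$, all $f:\Gamma\to[0,b]$ and all $0<\epsilon\le1$,*

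$$\Big|E\big[W(K)\bigm||K|=n\big]-E\big[W(K)\bigm|n\le|K|\le(1+\epsilon)n\big]\Big|\le C_b\,\epsilon.$$

**Proof**: Let $n\le r\le(1+\epsilon)n$. By Theorem 2.2, both $p_W(r)-p_W(n)$ and $p(r)-p(n)$ are $O(\epsilon Q(n)/n)$. By Theorem 2.3, $p(r)\ge cQ(n)/n$. Since $0\le p_W\le p$, the ratio $p_W(r)/p(r)$ is within $O(\epsilon)$ of $p_W(n)/p(n)$. The second expectation is an average of these ratios. □

## 3 Examples

**3.1 Kernels with power-law decay:**

Suppose that $J(o,x)=\beta_c\|x\|^{-d-\alpha}$ for $x\ne o$, and that a ball of radius $R\ge1$ contains of order $R^d$ sites. For large $n$, at least $cn^{2d/(d+\alpha)}$ sites satisfy $J(o,x)\ge n^{-2}$. The sum in (*LR3*) is therefore at least $cn^{-2\alpha/(d+\alpha)}$, and (*LR3*) holds whenever

$$Q(n)\ge c\,n^{-(d-\alpha)/(d+\alpha)}. \tag{5}$$

**3.2 The Euclidean lattice:**

**Proof of Theorem 1.1**: Axiom (*LR1*) is clear. Each of the three tail estimates quoted in Section 1 implies (*LR2*) for small $\theta$. Each also implies (5), because $(d-\alpha)/(d+\alpha)\ge1/2$ when $d\ge3\alpha$. Theorem 2.3 gives (iii) and the first ratio estimate. In cases (i) and (ii), $Q$ is regularly varying with index $-1/2$, and the remaining assertions follow from Corollary 2.4 with $k=0$ and $k=1$. □

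In cases (i) and (ii), Corollary 2.4 also shows that $\Delta p<0$ and $p\,\Delta^2p>(\Delta p)^2$ for large $n$. Thus $p$ is eventually decreasing and log-convex.

**Proof of Theorem 1.2**: Let $\varphi\ge0$ be bounded and continuous on $\mathbf R^d$. Take $f(x)=\varphi(x/\sigma_n)$, so that $W(K)=e^{-\mu_n(\varphi)}$. By the limit theorem quoted in Section 1, the second expectation in Corollary 2.5 converges to

$$\mathbf N\big[e^{-\mu(\varphi)}\bigm|1\le\mu(\mathbf R^d)\le1+\epsilon\big].$$

Letting $\epsilon\to0$, we find that $E[e^{-\mu_n(\varphi)}\mid|K|=n]\to\mathbf N_1[e^{-\mu(\varphi)}]$. Convergence of these Laplace functionals is equivalent to convergence in law. □

**Remark:** For $d<3\alpha$ and $\alpha\ge1$, Hutchcroft (2025b) proves that $Q(n)\asymp n^{-(d-\alpha)/(d+\alpha)}$ under a correlation length condition, which he uses to define the effectively long-range regime. Our proof gives conclusion (iii) for every $\alpha<d$ for which this tail estimate holds.

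**3.3 The hierarchical lattice:**

Fix an integer $L\ge2$, and let $\Gamma$ be the direct sum of countably many copies of $(\mathbf Z/L\mathbf Z)^d$. For $x\ne o$ let $\|x\|=L^i$, where $i$ is the index of the last nonzero coordinate of $x$. For every $0<\alpha<d$, Hutchcroft (2022) proved that the critical tail $Q(n)$ has order

$$n^{-1/2},\qquad n^{-1/2}(\log n)^{1/4},\qquad\text{or}\qquad n^{-(d-\alpha)/(d+\alpha)},$$

according as $d>3\alpha$, $d=3\alpha$, or $d<3\alpha$. The axioms follow as above, and Theorem 2.3 gives the following.

**Corollary 3.1** *For critical hierarchical percolation with $0<\alpha<d$, the probability $p(n)$ has order $n^{-3/2}$, $n^{-3/2}(\log n)^{1/4}$, or $n^{-2d/(d+\alpha)}$ in these three cases respectively.*

## 4 Proofs of Theorems

The plan is to show that the characteristic function of $|K|$, restricted to sizes of order $n$, is negligible at frequencies $t$ much larger than $1/n$. In the sum (4), cancellation at frequency $t$ comes from branches of size somewhat below $1/t$. Theorem 2.1 provides such branches with a total rate that is a positive power of $nt$. The core of the origin may be too small for this to help, so we first move the origin to the largest red cluster in $K$. For the lower bound, we use a separate family of branches to steer the size to exactly $n$.

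We use four standard tools.

- The Harris inequality: an increasing event and a decreasing event are negatively correlated (Grimmett, 1999).
- The inequality of van den Berg and Kesten (1985): the probability that several increasing events are witnessed by disjoint finite sets of open bonds is at most the product of their probabilities.
- The inequality of Finner (1992): if the $f_y$ are nonnegative functions of independent variables, and each variable enters at most two of them, then $E\prod f_y\le\prod(Ef_y^2)^{1/2}$.
- Mass transport: if $\phi(zx,zy)=\phi(x,y)$ for all $x,y,z$, and $\phi(o,\cdot)$ is summable, then $\sum_y\phi(o,y)=\sum_y\phi(y,o)$. This holds because $\phi(o,y)=\phi(y^{-1},o)$.

Given the set $A$, the open bonds outside $A$ form an ordinary percolation configuration on $\Gamma\setminus A$. So the size of the branch containing a given site is stochastically dominated by $|K|$, and

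$$E\Big[\sum_Dw_D\min\{|D|,x\}\Bigm|A\Big]\le\rho\,|A|\,\chi(x)\qquad(x>0). \tag{6}$$

Our first two lemmas compare red clusters with open clusters.

**Lemma 4.1** *There is a constant $\lambda>1$ such that $\Pr\{m\le|A|<\ell\}\ge Q(m)/\lambda$ whenever $1\le m\le n$ and $\ell\ge\lambda m$.*

**Proof**: By (2), we can choose $\kappa>1$ with $\chi(\kappa m)\ge4\chi(m)$ for all $m\ge1$. Apply (4) and (6) on the event $|A|<m$, and note that $E[|A|;|A|<m]\le\chi(m)$. This gives

$$\chi(\kappa m)\le\kappa m\Pr\{|A|\ge m\}+\chi(m)+\rho\,\chi(m)\,\chi(\kappa m).$$

Since $\rho\chi(m)\le1/4$, it follows that

$$\kappa m\Pr\{|A|\ge m\}\ge2\chi(m)\ge2mQ(m).$$

By (*LR2*), we can choose $\lambda\ge\kappa$ with $Q(\lambda m)\le Q(m)/\kappa$ for all $m\geq 1$. Subtracting $\Pr\{|A|\ge\ell\}\le Q(\lambda m)$ proves the lemma. □

**Lemma 4.2** *For $1\le u\le n$, the probability that $|K|\ge n/2$ and every red cluster in $K$ has at most $u$ sites is at most $CQ(u)e^{-n/(4u)}$.*

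**Proof**: Let $U\subset V\subset\Gamma$ be finite. Restrict the configuration to $V$, and then delete all red clusters of this restriction that have more than $u$ sites. Let $N_V(U)$ be the number of sites connected to $U$ in what remains. Put $s=1/(2u)$ and $\gamma=4s\chi(u)$, so that $\gamma\rho\le s$. We claim that

$$Ee^{sN_V(U)}\le(1+\gamma)^{|U|}. \tag{7}$$

We use induction on $|V|$; the claim is trivial when $U$ is empty. Pick a site of $U$ and reveal its red cluster $S$ in $V$. If $|S|>u$, then $N_V(U)=N_{V\setminus S}(U\setminus S)$. Otherwise

$$N_V(U)=|S|+N_{V\setminus S}\big((U\setminus S)\cup U'\big),$$

where $U'$ is the set of sites of $V\setminus S$ joined to $S$ by a blue bond. We have

$$E[(1+\gamma)^{|U'|}\mid S]\le e^{\gamma\rho|S|}\le e^{s|S|}.$$

The bonds inside $V\setminus S$ have not been examined, so the induction hypothesis gives

$$Ee^{sN_V(U)}\le(1+\gamma)^{|U|-1}\big(1+E[e^{2s|S|}-1;\,|S|\le u]\big).$$

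Since $e^x-1\le2x$ on $[0,1]$, the last expectation is at most $4s\chi(u)=\gamma$. This proves (7).

On the event in the lemma, $N_V(\{o\})=|K|$ as soon as $V\supset K$. Apply Markov's inequality to $e^{sN_V(\{o\})}-1$ and let $V$ increase to $\Gamma$. The probability is at most $\gamma/(e^{n/(4u)}-1)$, and $\gamma\le CQ(u)$ by (2). □

**Proof of Theorem 2.1**: (a) Take $\lambda$ from Lemma 4.1, and let $q=Q(m)/\lambda$. For each site $x$, define

$$Z(x)=\sum_yj(x,y)\mathbf 1\{|A_y|\ge m\},\qquad Y(x)=\sum_yj(x,y)\mathbf 1\{|K_y|\ge\ell\}.$$

Write $Z=Z(o)$ and $Y=Y(o)$. Give each site $y$ the *mass* $\nu(y)=j(o,y)\le n^{-2}$. We shall show that $Z$ is rarely small and that $Y$ is rarely large.

*The lower tail of $Z$.* We adapt the proof of the inequality of Janson (1990). Let $\psi(s)=Ee^{-sZ}$. For a finite set $S$, let $Z_S$ be the value of $Z$ computed after deleting the sites of $S$. Then $Z_S\le Z$ in every configuration. If $y\in S$ and $|S|\ge m$, then $Z_S$ is independent of the event $\{A_y=S\}$, and $Z=\nu(S)+Z_S$ on that event. Hence, for $0\le s\le s_0:=n^2/\ell$,

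$$
\begin{aligned}
-\psi'(s)&=\sum_y\nu(y)\,E\big[e^{-sZ};\,|A_y|\ge m\big]\\
&\ge\sum_y\nu(y)\sum_{S:\,m\le|S|<\ell}\Pr\{A_y=S\}\,e^{-s\nu(S)}\,Ee^{-sZ_S}\\
&\ge e^{-1}\rho q\,\psi(s).
\end{aligned}
$$

The last line uses $s\nu(S)\le1$ and Lemma 4.1. Thus $\psi(s_0)\le e^{-s_0\rho q/3}$, and Markov's inequality gives

$$\Pr\{Z\le\rho q/6\}\le e^{-s_0\rho q/6}.$$

By (3) and (*LR2*), $s_0\rho q\ge n\rho q\ge cQ(m)/Q(n)\ge c(\ell/m)^\theta$. The Harris inequality for the red bonds now yields

$$\Pr\{|A|\ge u,\ Z\le\rho q/6\}\le Q(u)\,e^{-c(\ell/m)^\theta}. \tag{8}$$

*The upper tail of $Y$.* We split trees as in the universal tightness theorem of Hutchcroft (2021). Let $\Lambda=\max\{1/n,\,2\rho Q(\ell)\}$. Then $\Lambda\le C\rho Q(\ell)$ by (3), and $\Pr\{Y\ge\Lambda\}\le1/2$ by Markov's inequality. We claim that, for every integer $k\ge0$,

$$\Pr\{|K|\ge u,\ Y\ge7k\Lambda\}\le2^{-k}Q(u). \tag{9}$$

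Consider a finite rooted tree of mass at least $\Lambda$. While its mass is at least $3\Lambda$, repeat the following step. Choose a deepest site $v$ whose subtree has mass at least $\Lambda$. Starting from $v$, add the subtrees of its children one at a time until the mass reaches $\Lambda$. This produces a piece of mass less than $2\Lambda$. Remove the subtrees that were used, and reset the mass of $v$ to zero.

What remains at the end is one more piece, and it contains the root. We have thus divided the tree into bond-disjoint subtrees and shared its mass among them, each share lying in $[\Lambda,3\Lambda)$. Every piece has at least $\Lambda n^2\ge n$ sites.

Now suppose that the event in (9) occurs, with $k\ge1$. Apply the procedure to a spanning tree of each open cluster of mass at least $\Lambda$, rooting $K$ at $o$. Set aside the root piece of $K$, or all of $K$ if its mass is less than $\Lambda$. The part set aside witnesses the event $\{|K|\ge u\}$.

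Next, collect the other clusters of size at least $\ell$ and mass less than $\Lambda$ into finite groups with masses in $[\Lambda,2\Lambda)$, leaving over a mass of at most $\Lambda$. Each group, and each piece not set aside, witnesses the event $\{Y\ge\Lambda\}$. If there are $k'$ of these, then $Y\le(3k'+4)\Lambda$, so $k'\ge k$. All the witnesses are bond-disjoint, and the van den Berg–Kesten inequality gives (9).

Taking $k=\lfloor\rho q/(84\Lambda)\rfloor\ge c(\ell/m)^\theta-1$ in (9), we obtain

$$\Pr\{|A|\ge u,\ Y\ge\rho q/12\}\le2Q(u)\,e^{-c(\ell/m)^\theta}. \tag{10}$$

*From one site to the whole core.* Call $x$ *poor* if $Z(x)\le\rho q/6$ or $Y(x)\ge\rho q/12$. By mass transport,

$$E\Big[\frac{\#\{x\in A:x\text{ is poor}\}}{|A|};\ |A|\ge u\Big]=\Pr\{|A|\ge u,\ o\text{ is poor}\}. \tag{11}$$

By (8), (10) and (11), the probability that $|A|\ge u$ and at least half of the sites of $A$ are poor is at most $CQ(u)e^{-c(\ell/m)^\theta}$.

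Suppose instead that $|A|\ge u$ and fewer than half are poor. A site $y$ with $|A_y|\ge m$ and $|K_y|<\ell$ lies outside $A$, because $\ell\le u$. Its branch contains $A_y$ and is contained in $K_y$, so its size is in $[m,\ell)$. Therefore

$$M[m,\ell)\ge\sum_{x\in A}\big(Z(x)-Y(x)\big)^+\ge|A|\,\rho q/24.$$

Together with (3), this proves (a).

(b) Let $I(x)=\sum_yj(x,y)\mathbf 1\{|K_y|=1\}$, and note that $p(1)>0$ by (*LR1*). Apply Finner's inequality to the functions

$$f_y=\exp\big(-\tfrac12n^2\nu(y)\mathbf 1\{|K_y|=1\}\big),$$

first for finitely many $y$ and then in the limit. Each bond enters at most two of them. Since $n^2\nu(y)\le1$, we have $Ef_y^2\le\exp(-p(1)n^2\nu(y)/2)$. Hence $Ee^{-n^2I(o)/2}\le e^{-p(1)\rho n^2/4}$, and

$$\Pr\{I(o)\le p(1)\rho/4\}\le e^{-p(1)\rho n^2/8}\le e^{-cn}.$$

If $|A|\ge2$, then every isolated site is a branch, so $M[1,2)\ge\sum_{x\in A}I(x)$. Part (b) follows from (11) with $u=2$, where $x$ is now called poor if $I(x)\le p(1)\rho/4$. □

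We now put Theorem 2.1 in the form needed for Fourier analysis. Let $\eta=\theta/4$, and define

$$H(s)=\sum_{D:\,|D|<|A|}w_D\big(1-\cos(s|D|)\big).$$

**Proposition 4.3** *There are constants $c_0>0$ and $T_0\geq 1$ with the following property. For $T_0\le T\le\pi n$, let $B_T\in\mathcal F$ be the event that $|A|\ge nT^{-\eta}$ and that $H(s)<c_0T^\eta$ for some $s$ with $T/2\le n|s|\le3T/2$. Then*

$$\Pr(B_T)\le C\,Q(n)\exp(-cT^{\eta\theta}).$$

**Proof**: Let $u=nT^{-\eta}\ge T^{1-\eta}/\pi$. Take $T_0$ large enough that $u\ge2$ and $T^\eta\ge\lambda$.

First suppose that $n/T\ge T^\eta$. Apply Theorem 2.1(a) with $\ell=n/T$ and $m=\ell T^{-\eta}$. Since $Q(u)\le CT^\eta Q(n)$, the exceptional event satisfies the required bound. Outside it, $|A|\ge u$ implies

$$M[m,\ell)\ge cT^{-\eta}Q(m)/Q(n)\ge cT^{\theta-\eta}.$$

The branches counted here satisfy $|D|<|A|$ and $T^{-\eta}/2\le|s||D|\le3/2$. Therefore $H(s)\ge cT^{\theta-3\eta}=cT^\eta$.

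Now suppose that $n/T<T^\eta$. Then $T^{-\eta}/2\le|s|\le3\pi/2$, so $1-\cos s\ge cT^{-2\eta}$. Apply Theorem 2.1(b). Its exceptional event satisfies the required bound, because $Q(n)\ge c/n$ and $T\le\pi n$. Outside it, $|A|\ge u$ implies

$$M[1,2)\ge cT^{-\eta}/Q(n)\ge cT^{\theta-\eta}.$$

Again $H(s)\ge cT^\eta$. □

We also record how a single branch affects a characteristic function. Suppose that $|D|<|A|\le4n$. Then $w_D\le16$, so $\pi_D(1-\pi_D)\ge cw_D$. For $0<\zeta\le1$, it follows that

$$
\begin{aligned}
\big|1-\pi_D+\pi_D\zeta e^{is|D|}\big|^2&\le1-2\zeta\pi_D(1-\pi_D)\big(1-\cos(s|D|)\big)\\
&\le\exp\big[-c\,\zeta\, w_D\big(1-\cos(s|D|)\big)\big].
\end{aligned}\tag{12}
$$

**Proof of Theorem 2.2**: In this proof, constants may also depend on $b$. Fix a smooth function $g:\mathbf R\to[0,1]$ that is supported in $[1/2,4]$ and equals $1$ on $[1,3]$. Write $g(x)=\int\hat g(v)e^{ivx}\,dv$, where $\hat g$ decays faster than any power. For $|t|\le\pi$, let

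$$G(S)=W(S)\,g(|S|/n)\,e^{it|S|},\qquad\Phi(t)=E\,G(K).$$

We shall prove that, for every $k$,

$$|\Phi(t)|\le C_k\,Q(n)\,(1+n|t|)^{-k}. \tag{13}$$

This suffices. Indeed, by Fourier inversion, the $k$th differences of the sequence $g(r/n)p_W(r)$ are bounded by

$$\frac1{2\pi}\int_{-\pi}^{\pi}|t|^k|\Phi(t)|\,dt\le C_kQ(n)n^{-k-1}.$$

When $n\ge k$ and $n\le r\le2n$, these differences equal $\Delta^kp_W(r)$. The finitely many smaller values of $n$ are covered by enlarging the constant.

Let $T=n|t|$. If $T<T_0$, then (13) follows from $|\Phi(t)|\le Q(n/2)\le CQ(n)$. So assume that $T\ge T_0$, and let $u=nT^{-\eta}$. Recall that $Q(u)\le CT^\eta Q(n)$.

*Moving the origin.* Give the sites independent uniform labels, and include these in $\mathcal F$. Rank the red clusters by size, breaking ties by the largest label. Let $A_x^*$ be the top-ranked red cluster in $K_x$. By Lemma 4.2, the event $|A_o^*|<u$ contributes at most

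$$CQ(u)e^{-T^\eta/4} \tag{14}$$

to $|\Phi(t)|$. For the rest, apply mass transport to

$$\phi(x,y)=E\Big[\frac{G(x^{-1}K_x)}{|A_x^*|};\ y\in A_x^*,\ |A_x^*|\ge u\Big].$$

This shows that $E[G(K);|A_o^*|\ge u]=EX$, where

$$X=\mathbf 1\{A=A_o^*,\ u\le|A|\le4n\}\,\frac1{|A|}\sum_{z\in K}G(z^{-1}K).$$

Here we used that $G$ vanishes on sets of more than $4n$ sites. For the same reason $|X|\le4n/u=4T^\eta$, so Proposition 4.3 gives

$$|E[X;B_T]|\le CT^\eta Q(n)\exp(-cT^{\eta\theta}). \tag{15}$$

*Averaging over the branches.* Condition on $\mathcal F$, and suppose that $u\le|A|\le4n$ and that $B_T$ does not occur. Call a branch *barred* if it has more than $4n$ sites or contains a red cluster ranked above $A$. A branch with $|D|<|A|$ is never barred. Let $\mathcal E$ be the event that $\xi_D=0$ for every barred $D$. Then

$$\mathbf 1\{A=A_o^*\}\,g(|K|/n)=\mathbf 1_{\mathcal E}\,g(|K|/n).$$

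Writing $s=t+v/n$, we therefore have

$$E[X\mid\mathcal F]=\frac1{|A|}\sum_{z\in\Gamma}\int\hat g(v)\,E\big[\mathbf 1_{\mathcal E}\mathbf 1\{z\in K\}W(z^{-1}K)e^{is|K|}\bigm|\mathcal F\big]\,dv.$$

The bound on the sum over $z$ given below justifies the interchange.

For fixed $z$ and $s$, the inner expectation is a product of one factor for the core and one for each branch, all of modulus at most $1$. If $z$ lies in a branch $D$, then the factor for $D$ has modulus at most $w_D\mathbf 1\{|D|\le4n\}$. Every other branch with $|D|<|A|$ contributes a factor of the form treated in (12), with $\zeta=W(z^{-1}D)\ge e^{-4b}$. Omitting one branch reduces $H(s)$ by at most $32$. The product of these factors therefore has modulus at most $Ce^{-cH(s)}$. Summing over $z$, we obtain

$$|E[X\mid\mathcal F]|\le CR\int|\hat g(v)|\,e^{-cH(t+v/n)}\,dv,$$

where

$$R=1+\frac1{|A|}\sum_Dw_D\min\{|D|,4n\}.$$

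By (6), $E[R\mid A]\le1+\rho\chi(4n)\le2$. Since $B_T$ does not occur, $H(t+v/n)\ge c_0T^\eta$ whenever $|v|\le T/2$. Consequently

$$|E[X;B_T^c]|\le CQ(u)\Big(e^{-cT^\eta}+\int_{|v|>T/2}|\hat g(v)|\,dv\Big). \tag{16}$$

Each of the bounds (14), (15) and (16) is at most $C_kQ(n)T^{-k}$ for every $k$. This proves (13). □

**Proof of Theorem 2.3**: In view of Theorem 2.2 with $k=0$ and $k=1$, we only need to prove that $p(n)\ge cQ(n)/n$.

Each $p(n)$ is positive. Indeed, since $Q(n)>0$, some tree with $n$ sites containing $o$ is open with positive probability. By (*LR1*), all bonds leaving its set of sites are closed with positive probability. So we may assume that $n$ is large.

*A good event.* Let $\epsilon=1/(16\lambda)$. By Lemma 4.1,

$$\Pr\{\epsilon n\le|A|<n/16\}\ge Q(n)/\lambda.$$

Let $R'=E[\min\{|K|,n\}\mid\mathcal F]$. By (4) and (6), $E[R'\mid A]\le2|A|$. Thus, given any core with $|A|<n/16$, we have $R'\le n/4$ with probability at least $1/2$. When $R'\le n/4$, Markov's inequality gives $\Pr\{|K|\le n/2\mid\mathcal F\}\ge1/2$.

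By Proposition 4.3, we can choose a constant $T_1\ge T_0$, with $T_1^{-\eta}\le\epsilon$, such that the events $B_T$ for $T=2^{-k}\pi n\ge T_1$ $(k=0,1,\dots)$ have total probability at most $Q(n)/(4\lambda)$. The corresponding intervals $[T/2,3T/2]$ cover $[T_1,\pi n]$. Hence there is an event $\mathcal G\in\mathcal F$, of probability at least $Q(n)/(4\lambda)$, on which

$$\epsilon n\le|A|\le n,\qquad\Pr\{|K|\le n/2\mid\mathcal F\}\ge\tfrac12,\qquad H(s)\ge c(n|s|)^\eta-C\quad(|s|\le\pi). \tag{17}$$

*Removing a few branches.* On $\mathcal G$, let $\mathcal T$ be any $\mathcal F$-measurable family of branches of total rate at most $3$. Write $|K|=S_1+S_2$, where

$$S_1=\sum_{D\in\mathcal T}|D|\,\xi_D.$$

Given $\mathcal F$, the two summands are independent. Let $h(r)=\Pr\{S_2=r\mid\mathcal F\}$.

Removing $\mathcal T$ reduces $H(s)$ by at most $6$. So (12), (17) and Fourier inversion give

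$$|\Delta h(r)|\le C\int_{-\pi}^\pi|s|\,e^{-c(n|s|)^\eta}\,ds\le\frac{C_1}{n^2},$$

where $C_1$ does not depend on $\mathcal T$. Since $1\le S_2\le|K|$, it follows from (17) that $h(r_0)\ge1/n$ for some $1\le r_0\le n/2$. Therefore

$$h(r)\ge\frac1{2n}\qquad\text{whenever }|r-r_0|\le\frac n{2C_1}. \tag{18}$$

*Choosing the family.* Apply Theorem 2.1(a) with $u=\epsilon n$, $\ell=n/N$ and $m=n/N^2$. Here $N\ge\max\{\lambda,1/\epsilon,2C_1\}$ is a fixed integer. We take it so large that the exceptional probability is at most $Q(n)/(8\lambda)$, and that the resulting lower bound $M[m,\ell)\ge c\epsilon N^{2\theta}$ is at least $3$. Removing the exceptional event from $\mathcal G$ leaves an event $\mathcal G'\in\mathcal F$ of probability at least $Q(n)/(8\lambda)$.

On $\mathcal G'$, each branch with $m\le|D|<\ell$ has $w_D\le|D|/n\le1$. We can therefore take $\mathcal T$ to be a finite family of such branches whose total rate lies in $[2,3]$. Let $r_0$ be as in (18).

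*Reaching size exactly $n$.* Call a sequence of distinct members of $\mathcal T$ *complete* if the sum of its sizes first reaches or exceeds $n-r_0$ at its last term. A complete sequence has at most $N^2$ terms, and its total size lies in $[n-r_0,\,n-r_0+\ell)$.

A sequence of total size less than $n-r_0$ has total rate less than $1$. The members of $\mathcal T$ available to extend it thus have total rate at least $1$. Backward induction on the length now shows that

$$\sum_{(D_1,\dots,D_k)\text{ complete}}w_{D_1}\cdots w_{D_k}\ge1.$$

Given $\mathcal F$, the probability that the attached members of $\mathcal T$ are exactly $D_1,\dots,D_k$ is at least

$$e^{-3}\prod_{i=1}^k(e^{w_{D_i}}-1)\ge e^{-3}\,w_{D_1}\cdots w_{D_k}.$$

Each set of branches arises from at most $(N^2)!$ complete sequences. Hence

$$\Pr\{n-r_0\le S_1<n-r_0+\ell\mid\mathcal F\}\ge\frac{e^{-3}}{(N^2)!}.$$

For each such value of $S_1$, (18) gives $h(n-S_1)\ge1/(2n)$. We conclude that

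$$p(n)\ge\frac{Q(n)}{8\lambda}\cdot\frac{e^{-3}}{(N^2)!}\cdot\frac1{2n},$$

which proves the theorem. □

## 5 Discussion

We have shown that the tail of the cluster size determines the order of the individual probabilities, provided that the tail is regular and there are enough weak bonds. Results about particular models enter only in Section 3. Any new tail estimate that satisfies (*LR2*) and (5) will therefore give a pointwise estimate as well.

The restrictive axiom is (*LR3*). It fails for every finite-range model, since the sum is then of order $n^{-2}$. It is also expected to fail in the effectively short-range regime in low dimensions, where the tail should be smaller than (5) allows. Our results say nothing about these cases.

Below the critical dimension we have determined $p(n)$ only up to constants. By Corollary 2.4, an asymptotic formula for $p(n)$ on $\mathbf Z^d$ would follow from one for $Q(n)$, and regular variation of $Q$ would imply that $p$ is eventually decreasing. We do not know whether $p(n)$ is decreasing for all $n$ in any of the three regimes.
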